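\documentclass[11pt,oneside]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Exc{Exc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Fractional powers of primes, uniformly in the exponent]{Pointwise ergodic theorems along fractional powers of primes, uniformly in the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that for $f\in L^2$ the ergodic averages along $\lfloor p^c\rfloor$, $p$ prime, converge outside a single null set for all $c\in(1,4/3)$ at once. For $f\in L^r$, $1<r<2$, the same is true for $1<c<2r/(r+1)$, and it is false on every interval beyond $2/(3-r)$. We also prove a maximal inequality with the supremum taken over the exponent. For arbitrarily large exponents and $1<r\le2$, we show that along almost every orbit the exceptional $c\in(1,b]$ have Hausdorff dimension at most $1-(r-1)/b$, which is optimal whenever $b>r$. The main tool is the sharp local smoothing estimate in the plane, applied to $f\otimes\overline f$.
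\end{abstract}
\maketitle

\section{Introduction}
\subsection{One null set for all exponents}
By a \emph{system} we mean a $\sigma$-finite measure space $(X,\mathcal B,\mu)$ with an invertible measure-preserving map $T$. We write $f^*$ for the limit of the Birkhoff averages of $f$ and set
\[
A_N^cf(x)=\frac1{\pi(N)}\sum_{p\le N}f(T^{\lfloor p^c\rfloor}x).
\]
The simplest case of our main result reads as follows.

\begin{theorem}[Simultaneous pointwise ergodic theorem]\label{basic}
For every system and every $f\in L^2_\mu(X)$ there is a set $X_f$ of full measure such that
\[
\lim_{N\to\infty}A_N^cf(x)=f^*(x)\quad\text{for all $x\in X_f$ and all $c\in(1,4/3)$.}
\]
\end{theorem}

Following the work on polynomial and prime orbits \cite{Bo2} and on $\lfloor n^c\rfloor$ \cite{BKQW}, Bahnson, Daskalakis, Dohadwala and Shah \cite{BDDS} proved that $A^c_Nf$ converges almost everywhere for each \emph{fixed} $c\in(1,4/3)$ and $f\in L^r$, $r>1$. Fragkos \cite{Fr} recently extended this to each fixed non-integer $c>1$. In both results the null set depends on $c$. Theorem~\ref{basic} removes this dependence in the whole range of exponents of \cite{BDDS}. In particular the exponent may be chosen after looking at the orbit of $x$.

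Uniformity over uncountable families of \emph{weights} is familiar from the Wiener--Wintner theorem and its extensions \cite{WW,EK}. Here the iterates themselves vary, and we know of no earlier result of this kind for fractional powers, of primes or of integers.

Theorem~\ref{basic} is a special case of the next one. Let
\[
c_r^-=\min\Big\{\frac{2r}{r+1},\frac43\Big\},\qquad
c_r^+=\begin{cases}2/(3-r),&1\le r\le2,\\ r,&r\ge2.\end{cases}
\]

\begin{theorem}[Uniform convergence and maximal estimate]\label{MT}
Let $r\in(1,\infty)$ and $1<a<b<c_r^-$. For every system and every $f\in L^r_\mu(X)$ we have
\begin{equation}\label{conv}
\lim_{N\to\infty}\sup_{c\in[a,b]}|A_N^cf(x)-f^*(x)|=0\quad\text{for $\mu$-a.e. }x\in X,
\end{equation}
and
\begin{equation}\label{max}
\Big\|\sup_{c\in[a,b]}\sup_{N\ge2}|A_N^cf|\Big\|_{L^r_\mu(X)}\le C_{a,b,r}\|f\|_{L^r_\mu(X)}.
\end{equation}
\end{theorem}

\subsection{Exceptional exponents}
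In contrast with the case of a fixed exponent, the range of $c$ has to depend on $r$. Let $\Exc(f,x)$ be the set of $c>1$ for which $A_N^cf(x)$ does not converge to $f^*(x)$. The \emph{odometer} is the map $x\mapsto x+1$ on the $2$-adic integers with Haar measure.

\begin{theorem}[Failure of uniformity]\label{fail}
For every $r\in[1,\infty)$ there is $f\in L^r$ on the odometer such that, for almost every $x$, the set $\Exc(f,x)$ contains a dense $G_\delta$ subset of $(c_r^+,\infty)$.
\end{theorem}

Both $c_r^-$ and $c_r^+$ equal $1+(r-1)/2+O((r-1)^2)$, so Theorem~\ref{MT} is sharp to first order as $r\to1$. By \cite{Fr} and Fubini's theorem, $\Exc(f,x)$ has Lebesgue measure zero for almost every $x$ when $r>1$. We sharpen this for all exponents.

\begin{theorem}[Dimension of the exceptional set]\label{dim}
Let $r\in(1,2]$. For every system, every $f\in L^r_\mu(X)$ and almost every $x$,
\[
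\dim_H\big(\Exc(f,x)\cap(1,b]\big)\le1-\frac{r-1}b\quad\text{for all }b>1.
\]
There is $f\in L^r$ on the odometer for which equality holds for almost every $x$ and all $b>r$.
\end{theorem}

Most of our work goes into the following single-scale estimate.

\begin{proposition}\label{key}
Let $1<a<b<4/3$ and $C_0\ge1$. There is $\delta>0$ with the following property. Let $N<N'\le2N$, $c_0\in[a,b]$, $I=[c_0,c_0+1/\log N]\cap[a,b]$ and $C_0^{-1}N^{1/3}\le\lambda\le C_0N^b$. If $f\colon\R\to\mathbb C$ satisfies $\supp\widehat f\subseteq[\lambda,4\lambda]$ and $\|f\|_2+\|f\|_\infty\le1$, then
\[
\int_{-C_0}^{C_0}\sup_{c\in I}\Big|\frac1N\sum_{N<p\le N'}\log(p)f\Big(x+\frac{p^c}{N^{c_0}}\Big)\Big|\,dx\lesssim_{a,b,C_0}N^{-\delta}.
\]
\end{proposition}

\subsection{Strategy of the proofs}
At scale $N$ there are about $N^c$ essentially different exponents near $c$. A union bound in $L^2$ costs $N^{c/2}$, while exponential sums save at most $N^{1/2}$. So the comparison of multipliers used in \cite{BDDS,Fr} cannot by itself give Theorem~\ref{MT} on any interval.

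We instead let $c=c(x)$ and study the dual function $\Phi(s)=\int g(x)f(x+N^{-c_0}(Ns)^{c(x)})\,dx$, which has to be summed over $s=p/N$. If $c(x)$ takes few values, an exponential sum estimate suffices. Otherwise we show that $\Phi(n/N)$ is small for most \emph{integers} $n$, so that primality plays no further role.

Expanding $\int|\Phi|^2$ produces averages of $f\otimes\overline f$ over plane curves. After reparametrization these depend only on the ratio $c(x')/c(x)$. This is a one-parameter maximal problem of the type introduced by Bourgain \cite{Bo1}, and we treat it by local smoothing \cite{MSS,GWZ,GLMX}. It remains to pass from the integral to the sum, although $\Phi$ may oscillate $N^{c-1}$ times between consecutive sample points. We do this in three ways, according to the distribution of $c(x)$ and of $|\widehat f|^2$.

Section~\ref{S2} deduces Theorem~\ref{MT} from Proposition~\ref{key}, and Section~\ref{S3} proves the proposition. Theorems~\ref{fail} and~\ref{dim} are proved in Section~\ref{S4}.

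\subsection{Some remarks on the range of exponents}
The most optimistic statement, a common null set for all non-integer $c>1$, is false on every $L^r$ with $r<\infty$ by Theorem~\ref{fail}. On $L^1$ it is false on every interval of exponents. This says nothing about a fixed $c$ on $L^1$; for the positive results along $\lfloor n^c\rfloor$ see \cite{UZ,KS}. We expect $c_r^+$ to be the true threshold for $r\le2$, but we have not closed the gap between $c_r^-$ and $c_r^+$. We also do not know whether Theorem~\ref{basic} extends beyond $4/3$, even for bounded functions.

\subsection{Notation}
The letter $p$ denotes a prime, $e(t)=e^{2\pi it}$, $\widehat f(\xi)=\int f(y)e(-y\xi)\,dy$ and $r'=r/(r-1)$. The \emph{spectrum} of $f$ is $\supp\widehat f$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on fixed parameters, and $A\simeq B$ if $A\lesssim B\lesssim A$. The scale $N$ is always large. We write $A\lessapprox B$ if $A\lesssim_\epsilon N^\epsilon B$ for all $\epsilon>0$, and call a quantity \emph{negligible} if it is $O_A(N^{-A})$ for all $A$.

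We fix three smooth functions. The first, $\psi\ge0$, is supported in $[1/2,3]$ and equals $1$ on $[1,2]$. The second, $\varphi\ge0$, is supported in $[-1,1]$ and satisfies $\sum_j\varphi(\cdot-j)=1$. The third, $\chi$, is an even Schwartz function with $1_{[-1,1]}\le\widehat\chi\le1_{[-2,2]}$. We put $\chi_Y(t)=Y^{-1}\chi(t/Y)$.

\section{Maximal estimates and uniform convergence}\label{S2}
Fix $1<a<b$, $\varrho\in(1,2]$ and $R\ge1$. For functions on $\R$ let
\[
\mathcal A^cf(x)=\frac1N\sum_{N<p\le\varrho N}\log(p)f(x+p^c),\qquad
\mathcal B^cf(x)=\frac1N\int_N^{\varrho N}f(x+t^c)\,dt.
\]
Cover $[a,b]$ by $O(\log N)$ intervals $I=[c_0,c_0+1/\log N]\cap[a,b]$. For each of them put
\[
Z=N^{c_0},\qquad Y=ZN^{-1/3},\qquad W(z)=Z^{-1}(1+|z|/Z)^{-2},\qquad Pf=(\chi_{1/R}-\chi_Y)*f.
\]
Note that $t^c\simeq Z$ for $t\simeq N$ and $c\in I$. The first lemma needs no restriction on $b$.

\begin{lemma}[Low frequencies]\label{low}
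If $r\in(1,\infty)$ and $f$ has spectrum in $[-R,R]$, then
\[
\big\|\sup_{c\in I}|\mathcal A^cf-\mathcal B^cf-\mathcal A^cPf|\big\|_r\lesssim(\log N)^{-3}\|f\|_r.
\]
\end{lemma}
\begin{proof}
The expression equals $(\mathcal A^c-\mathcal B^c)(\chi_Y*f)-\mathcal B^c(f-\chi_Y*f)$. Split $(N,\varrho N]$ into intervals $J$ of length $\simeq N^{3/5}$. By Huxley's prime number theorem \cite{Hu},
\[
\sum_{p\in J}\log p=|J|\big(1+O(\log^{-3}N)\big).
\]
On $J$ the quantity $t^c/Y$ varies by $O(N^{-1/15})$. Hence the kernel of the first term is bounded by a multiple of
\[
\frac{(\log N)^{-3}}N\int_N^{\varrho N}Y^{-1}(1+|t^c-z|/Y)^{-2}dt\lesssim(\log N)^{-3}W(z).
\]
The kernel of $\mathcal B^c$ has size and total variation $O(1/Z)$. So the kernel of the second term is $O(W)$ and has $L^1$ norm $O(Y/Z)$. By H\"older's inequality that term is $O\big(N^{-1/(3r')}(W*|f|^r)^{1/r}\big)$. Both bounds are independent of $c$.
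\end{proof}

The next lemma is a $TT^*$ argument in the manner of Stein and Wainger \cite{SW}. Let
\[
\mathcal H^c_\nu f(x)=\int\psi(s)e(\nu Ns)f(x+(Ns)^c)\,ds.
\]

\begin{lemma}\label{harm}
For $r\in(1,2]$ and integers $\nu\ne0$ we have $\|\sup_{c\in I}|\mathcal H_\nu^cf|\|_r\lesssim|\nu N|^{-1/(2r')}\|f\|_r$.
\end{lemma}
\begin{proof}
The kernels are $O(W)$, so by interpolation it suffices to take $r=2$. Linearize the supremum and rescale $x$ by $Z$. The $TT^*$ kernel at $(x,x')$ is $\int a(y)e(\nu\Theta(y))\,dy$, where $a$ is a uniformly smooth bump on which $y\simeq y+h\simeq1$, and
\[
\Theta(y)=(Zy)^\gamma-(Z(y+h))^{\gamma'},\qquad h=x-x',\quad\gamma=1/c(x),\quad\gamma'=1/c(x').
\]
With $M=|h|+|\gamma-\gamma'|\log Z$, all derivatives of $\Theta$ are $O(NM)$. If $|\gamma-\gamma'|\log Z\ge C|h|$ with $C$ large, then $|\Theta'|\simeq NM$. Otherwise $M\simeq|h|$ and
\[
\Theta''-\frac{\gamma-1}y\Theta'=\gamma'Z^{\gamma'}(y+h)^{\gamma'-1}\,\frac{(\gamma-\gamma')y-(1-\gamma)h}{y(y+h)}
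\]
has size $\simeq N|h|$. In both cases $|\Theta'|+|\Theta''|\gtrsim NM$. By van der Corput's lemma the kernel is $O(|\nu Nh|^{-1/2})$. It vanishes unless $|h|\lesssim1$, and Schur's test finishes the proof.
\end{proof}

\begin{lemma}[High frequencies]\label{high}
Let $r\in(1,\infty)$, $b<c_r^-$ and $Sf=\sup_{c\in I}|\mathcal A^cPf|$. Then $\|Sf\|_r\lesssim N^{-\delta'}\|f\|_r$ for some $\delta'>0$ and all $f\in L^r(\R)$.
\end{lemma}
\begin{proof}
Since $S$ is bounded on $L^\infty$, we may assume $r\le2$. Outside $[-CZ,CZ]$ the kernels are $O(N^{-100}W)$. So it suffices to bound $Sf$ on $[-CZ,CZ]$ when $f$ is supported in $[0,Z]$ and $\|f\|_r^r=Z$. Write $f=f_1+f_2$ with $f_1=f1_{|f|\le H}$.

After rescaling by $Z$, a smooth dyadic decomposition splits $Pf_1$ into $O(\log N)$ pieces. Each piece, or its conjugate, is $O(H)$ times a function as in Proposition~\ref{key}. As $Sf_1\lesssim H$, we obtain
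\begin{equation}\label{small}
\|Sf_1\|_{L^r[-CZ,CZ]}\lessapprox HN^{-\delta/r}Z^{1/r}.
\end{equation}

For $f_2$ we discard primality. Let $w\ge1_{[-1,1]}$ be a Schwartz function with compact spectrum. The kernel of $P$ is dominated by $w*m$ for some $m\ge0$ with $\|m\|_1\lesssim1$. With $u=w*m*|f_2|$, Poisson summation gives
\[
|\mathcal A^cPf_2(x)|\lesssim\frac{\log N}N\sum_n\psi(n/N)u(x+n^c)=\log N\sum_{\nu\in\Z}\mathcal H_\nu^cu(x).
\]
The term $\nu=0$ is $O(W*u)$, whose $L^r$ norm is $\lesssim Z^{-1/r'}\|f_2\|_1\le H^{1-r}Z^{1/r}$. The terms with $|\nu|>N^\epsilon Z/N$ are negligible, by integration by parts with the derivatives falling on $w$ and $\psi$. Applying Lemma~\ref{harm} to the others, we get
\[
\|Sf_2\|_r\lessapprox\big(H^{1-r}+N^{-1}Z^{(r+1)/(2r)}\big)Z^{1/r}.
\]
Here $Z\le N^b$ and $b<2r/(r+1)$. Together with \eqref{small}, the choice $H=N^{\delta/(2r)}$ proves the lemma.
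\end{proof}

To transfer these estimates, let $\phi$ be real, with spectrum in $[-R,R]$ and $|\phi(t)|\lesssim(1+|t|)^{-2}$. For $f\in L^r_\mu(X)$ put
\[
f_x^\phi(t)=\sum_{k\in\Z}f(T^kx)\phi(t-k).
\]
If $\mathcal S$ is the maximal operator of Lemma~\ref{low} or~\ref{high}, and $K$ is the bound given there, then
\begin{equation}\label{transfer}
\|\mathcal Sf_x^\phi(0)\|_{L^r(d\mu(x))}\lesssim_\phi K\|f\|_{L^r_\mu(X)}.
\end{equation}
Indeed, for the shift on $\Z$ we have $f_x^\phi=u(x+\cdot)$, where $u=f_0^\phi$ has spectrum in $[-R,R]$ and $\|u\|_{L^r}\lesssim\|f\|_{\ell^r}$. Since $\mathcal Su\le|\chi_{1/R}|*\mathcal Su$, we have $\|\mathcal Su\|_{\ell^r(\Z)}\lesssim\|\mathcal Su\|_{L^r(\R)}$. The general case follows from Calder\'on's principle \cite{Ca}, because for fixed $N$ the kernels on $\Z$ have a common summable majorant.

\begin{proof}[Proof of Theorem~\ref{MT}]
We may assume $f\ge0$. Let $N$ run through the powers of $\varrho$. Summing \eqref{transfer} over the intervals $I$ and over $N$, we get
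\begin{equation}\label{summable}
\sum_N\Big\|\sup_{c\in[a,b]}|(\mathcal A^c-\mathcal B^c)f^\phi_x(0)|\Big\|_{L^r(d\mu(x))}\lesssim\|f\|_{L^r_\mu(X)}.
\end{equation}
By Birkhoff's theorem, $M^{-1}\int_0^Mf_x^\phi\to f^*(x)\int\phi$ for almost every $x$. Integration by parts shows that $\mathcal B^cf_x^\phi(0)\to(\varrho-1)f^*(x)\int\phi$ uniformly in $c\in[a,b]$. By \eqref{summable} the same holds for $\mathcal A^cf_x^\phi(0)$.

Selberg's functions \cite{Va} provide admissible $\phi^-\le1_{[0,1)}\le\phi^+$ with $\int\phi^\pm=1\pm1/R$. They satisfy
\[
f_x^{\phi^-}(t)\le f(T^{\lfloor t\rfloor}x)\le f_x^{\phi^+}(t).
\]
Let $R\to\infty$ through the integers, and note that $\log p/\log N\to1$ on $(N,\varrho N]$. It follows that, for almost every $x$, the average of $f(T^{\lfloor p^c\rfloor}x)$ over the primes in $(N,\varrho N]$ tends to $f^*(x)$ uniformly in $c$. Hence so does $A_N^cf(x)$ along the powers of $\varrho$. As $\pi(N)A_N^cf$ increases with $N$, letting $\varrho\to1$ along a sequence gives \eqref{conv}.

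For \eqref{max} take $\varrho=2$ and $\phi=\phi^+$. Then $\mathcal B^cf_x^\phi(0)$ is dominated by the ergodic maximal function of $x\mapsto\int_0^1f_x^\phi$, and \eqref{summable} controls the rest. Bounded values of $N$ involve only finitely many powers of $T$.
\end{proof}

\section{Estimates for the dual function}\label{S3}
We now prove Proposition~\ref{key} and keep its notation. Negligible terms are omitted from inequalities. Put
\[
\Gamma_c(s)=N^{c-c_0}s^c,\qquad\eta=\tfrac13\big(\tfrac43-b\big),\qquad\text{so that}\quad\lambda\lesssim N^{4/3-3\eta}.
\]
Fix measurable functions $c(x)\in I$ and $g(x)$ with $|g|\le1$. The letter $G$ will denote a subset of $[-C_0,C_0]$, and $u$ a function with $|\widehat u|\le|\widehat f|$. Define
\[
\Phi_{G,u}(s)=\psi(s)\int_Gg(x)u(x+\Gamma_{c(x)}(s))\,dx,\qquad
\|\Phi\|_{q,N}=\Big(\frac1N\sum_{n\in\Z}|\Phi(n/N)|^q\Big)^{1/q}.
\]
We must show that
\[
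\Sigma(G)=\frac1N\sum_{N<p\le N'}\log(p)\Phi_{G,f}(p/N)
\]
is $O(N^{-\delta})$ for $G=[-C_0,C_0]$. Trivially $|\Sigma(G)|\lessapprox\|\Phi_{G,f}\|_{1,N}\lesssim\|\Phi_{G,f}\|_{2,N}$. We measure concentration by
\[
\alpha_u(\Delta)=\sup_\xi\int_\xi^{\xi+\Delta}|\widehat u|^2,\qquad
\beta_G(\Delta)=\sup_t\big|\{x\in G:t\le\lambda c(x)\le t+\Delta\}\big|.
\]

\subsection{Exponential sums}
\begin{lemma}\label{atoms}
If $J\subseteq I$ is an interval of length at most $1/\lambda$, then
\[
\Big\|\sup_{c\in J}\Big|\frac1N\sum_{N<p\le N'}\log(p)f(\cdot+\Gamma_c(p/N))\Big|\Big\|_2\lesssim N^{-1/80}.
\]
\end{lemma}
\begin{proof}
We claim that for $\xi\simeq\lambda$, uniformly in $c$ and $N'$,
\begin{equation}\label{expsum}
\Big|\sum_{N<p\le N'}\log(p)e(\xi\Gamma_c(p/N))\Big|\lessapprox N^{1-1/72}.
\end{equation}
Let $L\gtrsim N^{1/2}$ and $0<|V|\lesssim N^{4/3}$. The third derivative test \cite[Theorem~5.11]{Ti} bounds the sum of $e(V(l/L)^c)$ over any interval of $l\simeq L$ by $O(L(N^{-1/36}+|V|^{-1/6}))$.

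Add the prime powers and apply Vaughan's identity \cite[\S13.4]{IK} with both parameters equal to $N^{1/20}$. In the type~I sums $L\gtrsim N^{9/10}$ and $|V|\simeq\lambda$, so they are $\lessapprox N^{1-1/36}$. In the type~II sums the variables are $k\simeq K$ and $l\simeq N/K$, where by symmetry $N^{1/20}\lesssim K\lesssim N^{1/2}$. After Cauchy--Schwarz in $l$ we have $|V|\simeq\lambda|k-k'|/K$. So the square of such a sum is $\lessapprox N^2(K^{-1}+N^{-1/36}+\lambda^{-1/6})$. This proves \eqref{expsum}.

By partial summation, the $c$-derivative of the sum in \eqref{expsum} is $\lessapprox\lambda N^{1-1/72}$. The lemma follows from the fundamental theorem of calculus on $J$ and Plancherel's theorem.
\end{proof}

\subsection{The continuous mean square}
We use local smoothing in the following form.

\begin{theorem}[\cite{GWZ,GLMX,Co}]\label{LS}
Let $m(t,\zeta)$ be a symbol of order zero, supported where $|t|\le2$ and $|\zeta_1|\lesssim|\zeta_2|$. Let $\omega(t,\zeta)$ be smooth, real and homogeneous of degree one in $\zeta$, with $|\zeta_2\,\partial_{\zeta_1}^2\partial_t\omega|\gtrsim1$ on $\supp m$. Set
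\[
UF(z,t)=\int_{\R^2}e(z\cdot\zeta+\omega(t,\zeta))m(t,\zeta)\widehat F(\zeta)\,d\zeta.
\]
Let $\Pi_j$ have multiplier $\varphi(\Delta^{1/2}\zeta_1/\zeta_2-j)$, where $|j|\le C\Delta^{1/2}$ and $C$ is large. If $|\zeta_2|\simeq\Delta\ge1$ on the spectrum of $F$, then
\begin{equation}\label{LS1}
\|UF\|_{L^4(\R^3)}\lesssim_\epsilon\Delta^\epsilon\Big\|\Big(\sum_j|\Pi_jF|^2\Big)^{1/2}\Big\|_4\qquad\text{and}\qquad
\Big\|\Big(\sum_j|\Pi_jF|^2\Big)^{1/2}\Big\|_4\lesssim_\epsilon\Delta^\epsilon\|F\|_4.
\end{equation}
The constants depend only on those in the hypotheses and on finitely many derivatives of $\omega$ and $m$.
\end{theorem}

Gao, Liu, Miao and Xi \cite{GLMX}, extending Guth, Wang and Zhang \cite{GWZ}, bound $\|UF\|_4$ both by $\Delta^\epsilon\|(\sum|U\Pi_jF|^2)^{1/2}\|_4$, up to a rapidly decaying error, and by $\Delta^\epsilon\|F\|_4$. Applying the latter bound to $\sum\pm\Pi_jF$ and using Khintchine's inequality gives the first part of \eqref{LS1}. The second part is C\'ordoba's inequality for sectors \cite{Co}.

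We shall delete frequency bands from $f$, which destroys boundedness. A weaker property survives. Call $u$ \emph{$\Delta$-flat} if $\Delta\int_y^{y+1/\Delta}|u|^2\lesssim1$ for all $y$. This implies $\Delta'$-flatness for $\Delta'\lesssim\Delta$. The \emph{$\Delta$-bands} of $u$ are the functions $u_k$ given by $\widehat{u_k}(\xi)=\varphi(\xi/\Delta-k)\widehat u(\xi)$. We have:
\begin{equation}\label{flat}
\text{if $u$ is $\Delta$-flat, then $\textstyle\sum_k|u_k|^2\lesssim1$, and every sum of $\Delta$-bands of $u$ is $\Delta$-flat.}
\end{equation}
The first assertion is Bessel's inequality on intervals of length $1/\Delta$. For the second, majorize such an interval by a weight with spectrum in $[-C\Delta,C\Delta]$. Then only pairs of bands with $|k-k'|\lesssim1$ contribute.

For dyadic $\Delta\in[1,\lambda]$ let $\mathcal P_\Delta$ be the set of $(x,x')\in G^2$ with $\Delta/2<\lambda|c(x)-c(x')|\le\Delta$, the lower bound being dropped when $\Delta=1$. Let
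\[
\mathcal J(x,x')=\int\psi(s)^2u(x+\Gamma_{c(x)}(s))\overline{u(x'+\Gamma_{c(x')}(s))}\,ds,\qquad\text{so that}\quad\|\Phi_{G,u}\|_2^2\le\sum_\Delta\iint_{\mathcal P_\Delta}|\mathcal J|.
\]

\begin{lemma}\label{cont}
If $u$ is $\min\{\Delta,\lambda^{3/4}\}$-flat, then
\[
\iint_{\mathcal P_\Delta}|\mathcal J|\lessapprox\min\Big\{\beta_G(\Delta),\Big(\frac{\alpha_u(\Delta)\beta_G(\Delta)^3}\Delta\Big)^{1/4}\Big\}.
\]
\end{lemma}
\begin{proof}
Write $\alpha=\alpha_u(\Delta)$. We have $|\mathcal P_\Delta|\lesssim\beta_G(\Delta)$ and $|\mathcal J|\lesssim\|u\|_2^2\le1$. By H\"older's inequality it suffices to prove
\begin{equation}\label{J4}
\|\mathcal J\|_{L^4(\mathcal P_\Delta)}\lessapprox(\alpha/\Delta)^{1/4}.
\end{equation}

\textbf{Step 1: Reduction to one parameter.} Let $F=u\otimes\overline u$, and write its frequencies as $(\xi,-\xi')$ with $\xi,\xi'\in[\lambda,4\lambda]$. Put $\theta=c(x')/c(x)-1$; by symmetry we may assume $\theta\ge0$. Substituting $y=\Gamma_{c(x)}(s)$ and writing $Z=N^{c_0}$, we get
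\[
\mathcal J(x,x')=\int a_{c(x)}(y)F(x+y,x'+Z^\theta y^{1+\theta})\,dy.
\]
The $a_c$ are uniformly smooth and supported in a fixed compact subset of $(0,\infty)$. Expanding them in Fourier series, we may replace them by one bump $a$. It then remains to bound the supremum over $\theta$.

For $\kappa\simeq1$ let $F^{\kappa,V}$ be obtained from $F$ by the multiplier $\widehat\chi((\xi-\kappa\xi')/V)$, that is,
\[
F^{\kappa,V}(y,y')=\int V\chi(Vz)u(y+z)\overline{u(y'+\kappa z)}\,dz.
\]
By Plancherel and Cauchy--Schwarz,
\begin{equation}\label{strip}
\|F^{\kappa,V}\|_2^2\lesssim\alpha_u(V),\qquad\text{and}\qquad\|F^{\kappa,V}\|_\infty\lesssim1\ \text{ if $u$ is $V$-flat.}
\end{equation}

Suppose first that $\Delta\le N^\epsilon$. Integration by parts lets us replace $F$ by $F^{1,V}$ with $V=N^{2\epsilon}$. This function is $O(V)$, so its $L^4$ norm is $\lesssim N^{O(\epsilon)}\alpha^{1/4}$. Now $\theta\lesssim N^\epsilon/\lambda$, and by Bernstein's inequality a $\theta$-derivative costs $O(\lambda\log N)$. Minkowski's inequality therefore gives \eqref{J4} with a loss of $N^{O(\epsilon)}$. From now on $\Delta>N^\epsilon$.

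\textbf{Step 2: Local smoothing.} Cover the range $\theta\simeq\Delta/\lambda$ by $O(\log N)$ intervals $\theta=\theta_0(1+t/\log Z)$, $t\in[0,1]$. Here $\theta_0\lesssim1/\log N$, so $\kappa=Z^{\theta_0}\simeq1$. Then
\[
Z^\theta y^{1+\theta}=\kappa(y+\theta_0q(y,t)),\qquad q(y,t)=ty+y\log y+O(1/\log N),
\]
with the same error for all derivatives. Put $\widetilde F(z_1,z_2)=F(z_1,\kappa(z_1+\theta_0z_2))$. Our operator becomes
\[
\int a(y)\widetilde F(z_1+y,z_2+q(y,t))\,dy.
\]
The same Jacobian appears in the norms of the input and of the output. The frequencies of $\widetilde F$ are $\zeta=(\xi-\kappa\xi',-\theta_0\kappa\xi')$, so $|\zeta_2|\simeq\Delta$.

The region $|\zeta_1|\ge C\Delta$ contributes negligibly. On the rest, stationary phase expresses the operator as $\Delta^{-1/2}U$ plus a negligible error. The phase $\omega$ is a smooth $O(1/\log N)$ perturbation of
\[
\omega_0(t,\zeta)=-\zeta_2\exp(-1-t-\zeta_1/\zeta_2).
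\]
Since $\zeta_2\partial_{\zeta_1}^2\partial_t\omega_0=\exp(-1-t-\zeta_1/\zeta_2)$, Theorem~\ref{LS} applies uniformly in $N$, both to $U$ and to $\Delta^{-1}\partial_tU$. Sobolev embedding in $t$ costs $\Delta^{1/4}$. So it suffices to show
\begin{equation}\label{SF}
\Big\|\sum_j|F_j|^2\Big\|_2^2\lessapprox\alpha,
\end{equation}
where $F_j=\Pi_jF$ and $\Pi_j$ now acts in the original coordinates. There it localizes $\xi/\xi'$ to the $j$-th of a row of intervals of length $\simeq\Delta^{1/2}/\lambda$, all within $O(\Delta/\lambda)$ of $\kappa$.

\textbf{Step 3: The square function.} If $\Delta\le\lambda^{3/4}$, then $F_j=\Pi_jF^{\kappa,C\Delta}$, and \eqref{SF} follows from C\'ordoba's inequality and \eqref{strip}.

Now let $\Delta>V:=\lambda^{3/4}$. We use a high--low splitting as in \cite{GSW}. Let $K=\chi_{1/V}\otimes\chi_{1/V}$. Group the $j$ into blocks $B$ of consecutive indices, such that on each block $\xi/\xi'$ stays within $O(\lambda^{-1/4})$ of a point $\kappa_B$, and these points are $\gtrsim\lambda^{-1/4}$ apart. Put $S_B=\sum_{j\in B}|F_j|^2$.

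The spectrum of $|F_j|^2$ lies within $O(\Delta^{1/2})$ of a line through the origin in the direction of the $j$-th sector. As $\Delta^{1/2}/V\le\lambda^{-1/4}$, the spectra of the functions $S_B-S_B*K$ have bounded overlap. By C\'ordoba's inequality and \eqref{strip},
\[
\Big\|\sum_B(S_B-S_B*K)\Big\|_2^2\lesssim\sum_B\|S_B\|_2^2\lessapprox\sum_B\|F^{\kappa_B,CV}\|_4^4\lesssim\sum_B\|F^{\kappa_B,CV}\|_2^2\lesssim\alpha.
\]
The last step holds because, for $\xi'\simeq\lambda$, these strips overlap boundedly and lie in $|\xi-\kappa\xi'|\lesssim\Delta$.

For the low part, let $F_Q$ run through those products $u_k\otimes\overline{u_l}$ of $V$-bands whose spectra meet $|\xi-\kappa\xi'|\lesssim\Delta$. Only neighbouring $Q$ interact after convolution with $K$, so
\[
\big||F_j|^2*K\big|\lesssim\sum_Q|\Pi_jF_Q|^2*|K|.
\]
By the $\ell^2$-valued extension of C\'ordoba's inequality and \eqref{flat},
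\[
\Big\|\sum_BS_B*K\Big\|_2^2\lessapprox\Big\|\sum_Q|F_Q|^2\Big\|_2^2\lesssim\sum_Q\|F_Q\|_2^2\lesssim\alpha.
\]
This proves \eqref{SF}.
\end{proof}

\subsection{From integrals to sums}
In the next three lemmas $\Phi=\Phi_{G,u}$.

\begin{lemma}\label{nik}
We have $\|\Phi\|_{2,N}^2\lesssim(1+\lambda/N)\|\Phi\|_2^2$. Suppose moreover that $N\le\Delta\le\lambda$, and that the spectrum of $u$ and the set $\lambda c(G)$ are covered by $M_1$ and $M_2$ intervals of length $\Delta$ respectively. Then
\[
\|\Phi\|_{2,N}^2\lessapprox M_1M_2\frac\Delta N\|\Phi\|_2^2.
\]
\end{lemma}
\begin{proof}
By Poisson summation, $\|\Psi\|_{2,N}^2=\int_0^N|\sum_\nu\widehat\Psi(\tau+\nu N)|^2d\tau$. Hence $\|\Psi\|^2_{2,N}\lesssim M\|\Psi\|_2^2$ if, apart from negligible tails, $\widehat\Psi$ is supported in $M$ intervals of length $N$. Integration by parts confines $\widehat\Phi$ to $|\tau|\lesssim\lambda$, which gives the first claim.

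For the second, cut $\Phi$ by a smooth partition of unity into pieces supported on intervals of length $\Delta/\lambda$. Let $s$ range over one such interval, and let $\xi$ and $\lambda c$ range over intervals of length $\Delta$. Then $\xi\Gamma_c'(s)$ varies by $O(\Delta\log N)$. Since also $\lambda/\Delta\le\Delta$, integration by parts confines the Fourier transform of each piece to $M_1M_2$ intervals of length $N^\epsilon\Delta$. Summing over the pieces gives the claim.
\end{proof}

\begin{lemma}\label{wiener}
We have $\|\Phi\|_{2,N}^2=\|\Phi\|_2^2+O(N^{-1/3}\|\widehat u\|_1^2)$.
\end{lemma}
\begin{proof}
After Fourier expansion of $u$, it suffices to show that for $\Theta=\xi\Gamma_c-\xi'\Gamma_{c'}$ with $\xi,\xi'\simeq\lambda$,
\[
\frac1N\sum_n\psi(n/N)^2e(\Theta(n/N))-\int\psi^2e(\Theta)=O(N^{-1/3}).
\]
Let $V=\max_{[1/2,3]}|\Theta'|\lesssim\lambda$. If $V\le N/2$, the difference is negligible by Poisson summation. So let $V>N/2$.

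Write $\Theta=s^c(A+B\ell(s))$, where $\ell(s)=(s^{c'-c}-1)/(c'-c)$, or $\ell=\log$ if $c=c'$. Then $|A|+|B|\simeq V$ and
\[
s^{2-c}\Theta''=c(c-1)A+(c+c'-1)B+c'(c'-1)B\ell(s).
\]
Since $\ell'\simeq1$, there is $s_0\in[0,4]$ such that $|\Theta''(s)|\simeq V|s-s_0|$ on $[1/2,3]$. We estimate the range $|s-s_0|\le V^{-1/3}$ trivially. On each remaining dyadic range $|s-s_0|\simeq v$ we use the second derivative test \cite[Theorem~5.9]{Ti}. It bounds the normalized sum by $O(v^{3/2}V^{1/2}/N+(vV)^{-1/2})$, and the integral is $O((vV)^{-1/2})$. The total is $O(\lambda^{1/2}/N+V^{-1/3})=O(N^{-1/3})$.
\end{proof}

\begin{lemma}\label{cluster}
If $\lambda c(G)$ lies in an interval of length $\Delta$, where $1\le\lambda/N\le\Delta\le N^{1-\eta}$, then
\[
\|\Phi\|_{1,N}\lessapprox\|\Phi\|_2+|G|^{1/2}(\Delta/N)^{1/4}.
\]
\end{lemma}
\begin{proof}
Fix $c_1\in c(G)$, and let $\Gamma=\Gamma_{c_1}$ and $\sigma=N^{-\epsilon}/\Delta$ with $\epsilon<\eta/2$. Then
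\[
\Phi(s)=\int\widehat u(\xi)e(\xi\Gamma(s))H(\xi,s)\,d\xi,\qquad H(\xi,s)=\psi(s)\int_Gg(x)e\big(\xi(x+\Gamma_{c(x)}(s)-\Gamma(s))\big)\,dx.
\]
An $s$-derivative of $H$ costs $O(\Delta\log N)$. So for $t\in[1/4,4]$ and $|v|\le1$, Taylor's formula with $O_\epsilon(1)$ terms gives
\[
H(\xi,t+\sigma v)=\sum_kv^kH_k(\xi,t)+O(N^{-100}|G|).
\]
Each $H_k$ is a finite sum of integrals of the same shape as $H$, with $\psi g$ replaced by a bounded function of $(x,t)$, multiplied by powers of $\xi/\lambda$. Therefore
\[
\int_\lambda^{4\lambda}|H_k(\xi,t)|^2d\xi\lesssim h(t)^2:=\iint_{G^2}\frac{\lambda\,dx\,dx'}{(1+\lambda|x-x'+d(t)|)^2},\qquad d=\Gamma_{c(x)}-\Gamma_{c(x')}.
\]
We bound $h$ by Kaufman's projection argument \cite{Ka}. On $[1/4,4]$ we have $|d|\simeq|d'|\simeq|c(x)-c(x')|\log N$. So either $|d|\le|x-x'|/2$ throughout, or $|d'|\gtrsim|x-x'|$ throughout. In both cases the $t$-integral of the integrand is $O(\min\{\lambda,|x-x'|^{-1}\})$. Thus $\|h\|_2^2\lessapprox|G|$.

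Consider the local mean squares
\[
m(t)=\frac1{\sigma N}\sum_n\varphi\Big(\frac{n/N-t}\sigma\Big)|\Phi(n/N)|^2,\qquad m_0(t)=\int\varphi(v)|\Phi(t+\sigma v)|^2dv.
\]
Poisson summation and Cauchy--Schwarz in $(\xi,\xi')$ give $|m-m_0|\lesssim h^2Q+N^{-50}|G|$, where
\[
Q(t)^2=\sum_k\iint|\widehat u(\xi)|^2|\widehat u(\xi')|^2|E_k(\xi-\xi',t)|^2d\xi\,d\xi',
\]
the sum over $k$ is finite, and
\[
E_k(\zeta,t)=\sum_{\nu\ne0}\int\varphi(v)v^ke\big(\zeta\Gamma(t+\sigma v)-\nu N(t+\sigma v)\big)\,dv.
\]
Fix $|\zeta|\lesssim\lambda$. Up to a negligible error, only those $\nu$ contribute for which
\[
|\zeta\Gamma'(t)-\nu N|\le V:=N^{\epsilon/2}\sigma^{-1}(1+\sigma^2|\zeta|).
\]
Our assumptions give $V=o(N)$. So there is at most one such $\nu\neq0$, and there is none unless $|\zeta|\gtrsim N$. As $\Gamma''\simeq1$, the set of $t$ for which it exists has measure $O(V/N)$, and the corresponding integral is $O((1+\sigma^2|\zeta|)^{-1/2})$. Hence $\|Q\|_2^2\lesssim N^{2\epsilon}\Delta/N$. Finally,
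\[
\|\Phi\|_{1,N}\lesssim\int m^{1/2}\lesssim\|\Phi\|_2+\|h\|_2\|Q\|_2^{1/2}+N^{-25}|G|^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
We start from $G=[-C_0,C_0]$ and successively remove pieces of it. The \emph{mass} of a dyadic interval $J$ is $|\{x\in G:\lambda c(x)\in J\}|$, computed for the current $G$. Removing $J$ means removing these $x$.

\textbf{Step 1: Atoms.} There are $O(N^{1/80})$ unit intervals of mass at least $N^{-1/80}$. By Lemma~\ref{atoms} and Cauchy--Schwarz they contribute $O(N^{-1/160})$ to $\Sigma$. Remove them. Now $\beta_G(\Delta)\lesssim\Delta N^{-1/80}$. Since $f$ is bounded, Lemma~\ref{cont} gives, for every $G'\subseteq G$,
\begin{equation}\label{nonatomic}
\|\Phi_{G',f}\|_2^2\lessapprox\max_\Delta\min\{\Delta N^{-1/80},\Delta^{-1/4}\}\le N^{-1/400}.
\end{equation}
If $\lambda\le N$, we are done by Lemma~\ref{nik}. Assume from now on that $\lambda>N$.

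\textbf{Step 2: A stopping time.} Let
\[
\tau(\Delta)=N^{\eta}\big(N^{-1/3}\Delta^\eta+(\Delta/N)^{1/2}\big).
\]
For $\Delta=1,2,4,\dotsc\le N$ in turn, remove all dyadic intervals of length $\Delta$ and mass at least $\tau(\Delta)$. Sort those removed at $\Delta=1$ by the dyadic size $\beta$ of their mass, and put $\beta=\tau(\Delta)$ when $\Delta>1$. This produces $O(\log N)$ sets $G'$, each with parameters $\Delta$ and $\beta\gtrsim\tau(\Delta)$, such that:
\begin{itemize}
\item[i)] $G'$ is a disjoint union of $O(1/\beta)$ sets $G_i$, and each $\lambda c(G_i)$ lies in an interval of length $\Delta$;
\item[ii)] $\beta_{G'}(\Delta')\lesssim(\Delta'/\Delta)^\eta\beta$ for $1\le\Delta'\le\Delta$.
\end{itemize}
Property ii) holds because the shorter intervals survived the earlier stages and $\tau(\Delta')\le(\Delta'/\Delta)^\eta\tau(\Delta)$. If $G'$ is nonempty then $\tau(\Delta)\lesssim1$, so $\Delta\lesssim N^{1-2\eta}$.

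\textbf{Step 3: The removed sets.} Fix such a $G'$. Let $f^\sharp$ be the sum of the $\Delta$-bands $f_k$ with $\|f_k\|_2^2\ge\beta\Delta N^{-\eta/2}$, and let $f^\flat=f-f^\sharp$. Then $f^\flat$ is $\Delta$-flat by \eqref{flat}, and $\alpha_{f^\flat}(\Delta)\lesssim\beta\Delta N^{-\eta/2}$.

Apply Lemma~\ref{cont} to $G'$ and $f^\flat$ at the scales $v\Delta$, $v\le1$. These cover all the pairs in $\bigcup_iG_i^2$. With i) and ii) we get
\begin{equation}\label{light}
\Big(\sum_i\|\Phi_{G_i,f^\flat}\|_2\Big)^2\lesssim\frac1\beta\sum_i\|\Phi_{G_i,f^\flat}\|_2^2\lessapprox\max_{v\le1}\min\big\{v^\eta,(N^{-\eta/2}/v)^{1/4}\big\}\le N^{-\eta^2/4}.
\end{equation}
Next apply Lemma~\ref{cluster} to each $G_i$, with $\Delta+\lambda/N$ in place of $\Delta$. Since $\beta\gtrsim\tau(\Delta)$ and $\lambda\le N^{4/3}$, the error terms add up to
\[
O\big(\beta^{-1/2}(\Delta/N+\lambda/N^2)^{1/4}\big)=O(N^{-\eta/2}).
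\]
Hence $\|\Phi_{G',f^\flat}\|_{1,N}\lessapprox N^{-\eta^2/8}$.

The spectrum of $f^\sharp$ has measure $O(N^{\eta/2}/\beta)$, so $\|\widehat{f^\sharp}\|_1^2\lesssim N^{1/3-\eta/2}$. By Lemma~\ref{wiener},
\[
\|\Phi_{G',f^\sharp}\|_{2,N}\le\|\Phi_{G',f}\|_2+\|\Phi_{G',f^\flat}\|_2+O(N^{-\eta/4}).
\]
By \eqref{nonatomic} and \eqref{light}, the right side is bounded by a negative power of $N$. Thus so is $\Sigma(G')$.

\textbf{Step 4: The remaining set.} We now have $\beta_G(\Delta)\lesssim\tau(\Delta)$ for all $1\le\Delta\le N$. We first regularize at the larger scales.

Fix $\epsilon>0$, and take $O(1/\epsilon)$ nested grids whose mesh sizes run from $N$ to about $\lambda$, with consecutive ratios at most $N^\epsilon$. Classify $x\in G$ by the dyadic sizes of the masses of the grid intervals containing $\lambda c(x)$. Classify the $N$-bands $f_k$ in the same way, with the mass $\|f_k\|_2^2$ placed at the point $kN$. Grid intervals of mass below $N^{-10}$ contribute $O(N^{-1})$ to $\Sigma$ and are discarded.

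This leaves $(\log N)^{O_\epsilon(1)}$ pairs $(G'',u)$, where $G''$ is a class of points and $u$ is the sum of a class of bands. A class with mass parameter $m$ for some grid meets $O(1/m)$ intervals of that grid, each of mass $O(m)$. So for every $\Delta\in[N,\lambda]$, the spectrum of $u$ is covered by $O(N^\epsilon/\alpha(\Delta))$ intervals of length $\Delta$, and $\lambda c(G'')$ by $O(N^\epsilon/\beta(\Delta))$ such intervals. Here $\alpha=\alpha_u$ and $\beta=\beta_{G''}$. Moreover $u$ is $N$-flat, and $N\ge\lambda^{3/4}$.

Put $D=\lambda/N\lesssim N^{1/3-3\eta}$. Lemmas~\ref{nik} and~\ref{cont} give
\begin{equation}\label{final}
\|\Phi_{G'',u}\|_{2,N}^2\lesssim N^{O(\epsilon)}L\max_{1\le\Delta\le\lambda}\min\Big\{\beta(\Delta),\Big(\frac{\alpha(\Delta)\beta(\Delta)^3}\Delta\Big)^{1/4}\Big\},
\end{equation}
where
\[
L=\min\Big\{D,\min_{N\le\Delta'\le\lambda}\frac{\Delta'}{N\alpha(\Delta')\beta(\Delta')}\Big\}.
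\]
In particular, for every $\Delta'\in[N,\lambda]$,
\begin{equation}\label{loss}
L\le D^{3/4}\Big(\frac{\Delta'}{N\alpha(\Delta')\beta(\Delta')}\Big)^{1/4}.
\end{equation}
We bound the product of $L$ and the minimum in \eqref{final} in three cases.
\begin{itemize}
\item[i)] If $\Delta\ge N$, then \eqref{loss} with $\Delta'=\Delta$ gives $O(D^{3/4}N^{-1/4})$.
\item[ii)] If $\Delta<N$ and $\beta(\Delta)\lesssim N^{2\eta-1/3}$, we get $O(DN^{2\eta-1/3})$.
\item[iii)] Otherwise $\Delta<N$ and $\beta(\Delta)^2\lesssim N^{2\eta}\Delta/N$, by the definition of $\tau$. The minimum is then $\lesssim(\alpha(N)\beta(N)N^{2\eta-1})^{1/4}$, and \eqref{loss} with $\Delta'=N$ gives $O(D^{3/4}N^{\eta/2-1/4})$.
\end{itemize}
All three bounds are $O(N^{-\eta})$. Taking $\epsilon$ small and summing over the pairs $(G'',u)$ completes the proof.\qed

\section{The exceptional set of exponents}\label{S4}
\begin{proof}[Proof of the upper bound in Theorem~\ref{dim}]
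We use the notation of Section~\ref{S2}, with arbitrary $1<a<b$. Fix $s>1-(r-1)/b$. Split $P$ smoothly into $O(\log N)$ pieces $P_\lambda$ with frequencies $|\xi|\simeq\lambda/Z$, where $N^{1/3}\lesssim\lambda\lesssim N^b$. For such $\xi$, the first derivative test in $c$ gives
\[
\Big|\int_Ie(\xi(p^c-p'^c))\,dc\Big|\lesssim\min\Big\{1,\frac N{\lambda|p-p'|}\Big\}.
\]
Hence
\[
\int_I\Big|\frac1N\sum_{N<p\le\varrho N}w_pe(\xi p^c)\Big|^2dc\lessapprox\frac1N+\frac1\lambda\lesssim\lambda^{-1/b}\qquad\text{whenever }|w_p|\lessapprox1.
\]
Enlarging $I$ if necessary to length $1/\log N$, partition it into intervals $J$ of length $\simeq1/\lambda$. Put $S_Jf=\sup_{c\in J}|\mathcal A^cP_\lambda f|$. A $c$-derivative costs $O(\lambda\log N)$. So Sobolev embedding on each $J$ yields
\[
\sum_J\|S_Jf\|_2^2\lessapprox\lambda^{1-1/b}\|f\|_2^2,\qquad\sum_J\|S_Jf\|_1\lessapprox\lambda\|f\|_1.
\]
By interpolation, $\sum_J\|S_Jf\|_r^r\lessapprox\lambda^{1-(r-1)/b}\|f\|_r^r$.

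The proof of \eqref{transfer} applies to the operator $(\sum_J(S_Jf)^r)^{1/r}$. Therefore, for $f\in L^r_\mu(X)$ and almost every $x$,
\[
\sum_{N=\varrho^j}\sum_{I,\lambda,J}|J|^s\big((\log N)^2S_Jf_x^\phi(0)\big)^r<\infty.
\]
So the exponents lying in infinitely many $J$ with $S_Jf_x^\phi(0)\ge(\log N)^{-2}$ form a set of $s$-dimensional Hausdorff measure zero. For every other $c\in[a,b]$ we have $\mathcal A^cPf_x^\phi(0)\to0$. By Lemma~\ref{low}, it follows that $(\mathcal A^c-\mathcal B^c)f_x^\phi(0)\to0$ for these $c$, outside a null set of $x$ which does not depend on $c$.

As in the proof of Theorem~\ref{MT}, knowing this for countably many pairs $(\phi,\varrho)$ implies $A_N^cf(x)\to f^*(x)$. Letting $a,b,s$ run through rational values finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail} and of the equality in Theorem~\ref{dim}]
When $q$ is a power of $2$, we regard functions on $\Z/q\Z$ as functions on the odometer. We use two families of nonnegative functions of this kind.

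\textbf{Random spikes.} Let $r<\rho<u<b$. Take $M$ large and $M^b<q\le2M^b$. Partition $[u,b]$ into intervals $J$ of length $\simeq M^{\rho-1-u}$. For each prime $p\in(M/2,M]$, the interval $\{p^c:c\in J\}$ contains at least $\lceil M^{\rho-1}\rceil$ intervals $[m,m+1]$ with $m\in\Z$. Keep the first $\lceil M^{\rho-1}\rceil$ of these $m$. For different $p$ the left endpoints are $\gtrsim M^{u-1}$ apart. So we obtain a set $\mathcal M_J$ of $\gtrsim M^\rho/\log M$ distinct residues.

Put each residue in a set $E$ independently with probability $M^{-\rho}\log^3M$. Given $x$ and $J$, the probability that $x+\mathcal M_J$ misses $E$ is at most $\exp(-C^{-1}\log^2M)$. So there is a set $E$ of density at most $2M^{-\rho}\log^3M$ which meets all the sets $x+\mathcal M_J$.

Let $h=(M\log M)1_E$. Then $\|h\|_r^r\le M^{r-\rho+o(1)}$. For every $x$, each $J$ contains an interval of length at least $M^{-b}/\log M$ on which $A_M^ch(x)\ge\log M$.

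\textbf{Arithmetic progressions.} Let $r<2$ and $2/(3-r)<c_0<2$. Take $q$ large and set
\[
M=q^{1/c_0},\qquad d=\lfloor q/M\rfloor,\qquad K=\lfloor M/\sqrt q\rfloor,\qquad E=\{kd+l:|k|\le K,\ |l|\le C\}.
\]
For an integer $y\in[q,2q)$, define $t\simeq M$ by $t\log t=(y\log y)/d$. Put $n=\lfloor t\rfloor$ and
\[
c=\frac{\log y}{\log n}=c_0+O(1/\log q).
\]
Then $n^c=y$ and $cn^{c-1}=d(1+O(1/M))$. By Taylor's formula, $(n+k)^c=y+kd+O(1)$ for $|k|\le K$. So if $C$ is large, then $\lfloor(n+k)^{c'}\rfloor\in y+E$ for $|k|\le K$ and all $c'$ near $c$.

As $y$ varies, $n$ runs through an interval of length $\simeq M$, and takes each interior value $\simeq d$ times. By the prime number theorem, $[n-K,n+K]$ contains $\gtrsim K/\log q$ primes on average. It therefore contains at least $K/\log^2q$ primes for all $y$ in a set $\mathcal Y$ with $|\mathcal Y|\gtrsim q/\log q$. A random choice gives a set $S$ of $O(\log^2q)$ residues with $S-\mathcal Y=\Z/q\Z$.

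Let $h=(\sqrt q\log^3q)1_{S+E}$. Then $\|h\|_r^r\le q^{r/2+1/c_0-3/2+o(1)}$, and the exponent is negative. Every $x$ is congruent to $s-y$ for some $s\in S$ and $y\in\mathcal Y$. Hence, on an open interval of $c'$ within $O(1/\log q)$ of $c_0$,
\[
A_{n+K}^{c'}h(x)\gtrsim\frac{\log q}M\cdot\frac K{\log^2q}\cdot\sqrt q\log^3q\simeq\log^2q.
\]

\textbf{Conclusion.} For each rational choice of $(\rho,u,b)$ or of $c_0$, take a rapidly increasing sequence of scales. Do this so that the $L^r$ norms of all the resulting functions $h$ are summable, and let $f$ be their sum. For every $x$ and every $m$, the set $\{c:\sup_NA_N^cf(x)>m\}$ contains a dense open subset of $(c_r^+,\infty)$. For almost every $x$ the function $f$ is finite on the orbit of $x$ and $f^*(x)<\infty$. Baire's theorem now gives Theorem~\ref{fail}.

For the dimension, fix $(\rho,u,b)$ with its scales $M_k$. Inside each interval of generation $k-1$, keep the distinguished subinterval of every second $J$ at scale $M_k$. Generation $k$ then consists of intervals of length $M_k^{-b+o(1)}$, separated by gaps $\gtrsim M_k^{\rho-1-u}$. Each parent, of length $\ell$ say, has $\simeq\ell M_k^{u+1-\rho}$ children. By \cite[Example~4.6]{Fa}, the resulting Cantor set has dimension at least $(u+1-\rho)/b$, and it is contained in $\Exc(f,x)\cap[u,b]$. Letting $\rho\to r$ and $u\to b$ gives the lower bound $1-(r-1)/b$ for rational $b>r$, and hence for all $b>r$.
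\end{proof}

\end{document}
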